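\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\MH}{\mathcal M_H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Pointwise atomic decompositions in the Dunkl setting]{Pointwise atomic decompositions\\ for Hardy spaces\\ in the rational Dunkl setting}
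\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B30; Secondary 42B25, 35K08, 33C52}
\keywords{Dunkl operators, Hardy spaces, maximal function, atomic decomposition, weights}

\begin{abstract}
Consider the Dunkl Laplacian $\Delta$ of an arbitrary root system with multiplicity $k\ge0$, and the maximal function $\MH f$ of $e^{t^2\Delta}f$ over Euclidean cones. We split $f$ into bounded functions $b_j$, each supported in one Euclidean ball $B_j$ and having a prescribed number of vanishing moments, so that $\sum_j\|b_j\|_\infty^p\chi_{B_j}\le C(\MH f)^p$ at every point and for every $p>0$. Although $\Delta$ is nonlocal, the values of $\MH f$ at reflected points do not enter. As a consequence we determine, for $0<p\le1$, all measures $\mu$ for which the Hardy space defined by $\MH f\in L^p(\mu)$ is the atomic one. The main tool is a family of conservation laws for the Dunkl heat equation which are local in the Euclidean sense.
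\end{abstract}

\maketitle

\section{Introduction}

Fix a normalized root system $R\subset\RN$ with reflection group $G$, and a multiplicity function $k\ge0$. We write $\Delta$ for the Dunkl Laplacian, $h_t(\x,\y)$ for the kernel of $e^{t\Delta}$, and
\[
dw(\x)=w(\x)\,d\x=\prod_{\alpha\in R}|\ip\alpha\x|^{k(\alpha)}\,d\x,\qquad \mathbf N=N+\sum_{\alpha\in R}k(\alpha).
\]
Functions are regarded as distributions through $\ip f\phi=\int f\phi\,dw$. For $f\in\mathcal S'(\RN)$ put $e^{t\Delta}f(\x)=\ip f{h_t(\x,\cdot)}$ and
\[
\MH f(\x)=\sup_{\|\x-\y\|<t}|e^{t^2\Delta}f(\y)|.
\]
All balls are open and Euclidean, and $\mathcal P_s$ is the space of polynomials of degree at most $s$.

The space $H^1_\Delta=\{f:\MH f\in L^1(dw)\}$ was described in \cite{ADH} by operator atoms, which live on orbits of balls. Dziuba\'nski and Hejna \cite{DH} proved that it is the Coifman--Weiss space \cite{CW} of $(\RN,\|\x-\y\|,dw)$. The substantial half of their theorem says that $f=\sum_jb_j$, where $b_j$ has mean zero, is supported in a ball $B_j$, and
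\begin{equation}\label{eq:DH}
\int\sum_j\|b_j\|_\infty\chi_{B_j}\,dw\le C\int\MH f\,dw.
\end{equation}
For Hardy spaces defined by square functions, this was extended to $\mathbf N/(\mathbf N+1)<p\le1$ in \cite{THHLL,Bui1}, and recently to all $0<p\le1$ by Dziuba\'nski and Hejna-{\L}y\.zwa \cite{DHL}. Bui \cite{Bui2} obtained Euclidean atoms for Besov and Triebel--Lizorkin spaces, and Tan \cite{Tan} treated $G$-invariant variable exponents.

Each of these results compares $G$-invariant norms. The restriction is natural, since $\Delta$ couples a point with its mirror images and the usual reproducing formulas are localized only near orbits. We show that it is nevertheless unnecessary: the integral signs in \eqref{eq:DH} can be erased.

\begin{theorem}\label{thm:main}
Let $s\ge0$ be an integer. Suppose that $f\in\mathcal S'(\RN)$ satisfies
\begin{equation}\label{eq:hyp}
\inf_{\x\in\RN}\MH f(\x)=0,\qquad \sup_{0<t<1,\ \x\in K}t^s|e^{t^2\Delta}f(\x)|<\infty\quad\text{for all compact }K.
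\end{equation}
Then there are bounded functions $b_j$ and balls $B_j$ such that $\supp b_j\subset B_j$, $\int b_j\pi\,dw=0$ for $\pi\in\mathcal P_s$, the series $\sum_j\ip{b_j}\phi$ converges absolutely to $\ip f\phi$ for $\phi\in C_c^\infty(\RN)$, and
\begin{equation}\label{eq:main}
\sum_j\|b_j\|_\infty^p\,\chi_{B_j}(\x)\le C\big(\MH f(\x)\big)^p\qquad\text{for all }\x\in\RN,\ 0<p<\infty.
\end{equation}
The constant $C$ depends only on $N$, $R$, $k$, $s$, and $p$.
\end{theorem}

\begin{remark}
Every tempered distribution satisfies the second condition in \eqref{eq:hyp} for large $s$. Both conditions hold if $\MH f\in L^p(dw)$ and $s\ge\mathbf N/p$. By \eqref{eq:main}, a single decomposition of $f$ satisfies
\[
\sum_j\|b_j\|^p_\infty\,\mu(B_j)\le C\int(\MH f)^p\,d\mu
\]
for all positive Borel measures $\mu$ at once, with $C$ independent of $\mu$.

The cones cannot be replaced by vertical rays. Indeed, for $N=1$ and $f=\chi_{(0,1)}-\chi_{(-1,0)}$ the vertical maximal function is integrable and vanishes at $0$. The corresponding version of \eqref{eq:main} would force $\int_0^\infty f\,dw=0$.
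\end{remark}

Theorem~\ref{thm:main} allows us to decide exactly which measures can replace $dw$ in the theorem of \cite{DH}. Let $0<p\le1<q\le\infty$, let $s\ge0$ be an integer, and let $\mu$ be a Borel measure with $0<\mu(B)<\infty$ for all balls $B$.

\begin{definition}
A function $a$ is a $(p,q,s)_\mu$-atom if, for some ball $B$,
\begin{enumerate}[(A)]
\item $a=0$ outside $B$;
\item $\|a\|_{L^q(dw)}\le w(B)^{1/q}\mu(B)^{-1/p}$;
\item $\int a\pi\,dw=0$ for all $\pi\in\mathcal P_s$.
\end{enumerate}
\end{definition}

\begin{definition}
The space $H^p_{(q,s)}(\mu)$ consists of the sums $f=\sum_j\lambda_ja_j$, convergent in $\mathcal S'(\RN)$, of $(p,q,s)_\mu$-atoms with $(\lambda_j)\in\ell^p$. Its quasi-norm is the infimum of $\|(\lambda_j)\|_{\ell^p}$. The space $H^p_\Delta(\mu)$ consists of the $f\in\mathcal S'(\RN)$ for which the quasi-norm $\|\MH f\|_{L^p(\mu)}$ is finite.
\end{definition}

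\begin{theorem}\label{thm:weights}
The spaces $H^p_\Delta(\mu)$ and $H^p_{(q,s)}(\mu)$ are equal, with equivalent quasi-norms, if and only if the following conditions hold uniformly over all balls $B=B(\x,r)$:
\begin{enumerate}[\rm(I)]
\item $\displaystyle\sum_{l\ge0}\Big(2^{-l(s+1)}\frac{w(B)}{w(2^lB)}\Big)^p\mu(2^lB)\le C\mu(B)$;
\item $\displaystyle\mu(\sigma_\alpha B)\le C\Big(1+\frac{|\ip\alpha\x|}{r}\Big)^{2p}\mu(B)$ for every reflection $\sigma_\alpha$ with $k(\alpha)>0$;
\item if $q<\infty$, then $d\mu=v\,dw$ and $\displaystyle\Big(\frac1{w(B)}\int_Bv^{\frac q{q-p}}dw\Big)^{\frac{q-p}q}\le C\frac{\mu(B)}{w(B)}$.
\end{enumerate}
The continuous inclusion $H^p_\Delta(\mu)\subseteq H^p_{(q,s)}(\mu)$ holds for every doubling measure $\mu$.
\end{theorem}

\begin{remark}
For $d\mu=dw$, conditions (II) and (III) are trivial and (I) means $s\ge\lfloor\mathbf N(1/p-1)\rfloor$. We thus recover the theorem of \cite{DH}, and we see that the number of moments in \cite{DHL} cannot be lowered.

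Now let $k\not\equiv0$, let $\x_0$ lie on no reflecting hyperplane, and let $d\mu=\|\x-\x_0\|^\beta dw$ with $\beta>-N$. Then $\mu(B(\x,r))\sim(\|\x-\x_0\|+r)^\beta w(B(\x,r))$. So for $q=\infty$ and large $s$ the two spaces agree precisely when $|\beta|\le2p$. In particular, for $N\ge3$ the theorem of \cite{DH} fails for some $A_1(dw)$ weights.
\end{remark}

Section~\ref{sec:laws} contains the main step. We show that a solution of $\partial_tu=\Delta u$ satisfies, near each point, a higher order equation involving only the reflections which fix that point. We solve the transposed equations in complex tubes and glue the solutions into local conservation laws. In Section~\ref{sec:atoms} these laws take the place of a reproducing formula. Theorem~\ref{thm:weights} is proved in Section~\ref{sec:weights}.

For $k\equiv0$, building atoms from level sets of a nontangential maximal function goes back to Calder\'on \cite{Cal}; see also \cite{Wil,DKKP}, and \cite{SY} for operators with Gaussian bounds. The stopping-time argument in Section~\ref{sec:atoms} follows this line. The classical weighted theory is presented in \cite{ST}.

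\section{Preliminaries}

The roots satisfy $\|\alpha\|^2=2$, so that $\sigma_\alpha\x=\x-\ip\alpha\x\alpha$. We write $\mathcal O(E)$ for the $G$-orbit of $E$, and $d(\x,\y)=\min_{\sigma\in G}\|\sigma\x-\y\|$. A point is \emph{regular} if it lies on no hyperplane $\alpha^\perp$. The measure $dw$ is $G$-invariant, and $w(B(\x,\lambda r))\le C\lambda^{\mathbf N}w(B(\x,r))$ for $\lambda\ge1$.

\head{Dunkl operators and Dunkl transform.}
We have $\Delta=\sum_jT_j^2$, where $T_j=T_{e_j}$,
\[
T_\xi=\partial_\xi+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip\alpha\xi\,\delta_\alpha,
\]
and
\begin{equation}\label{eq:delta}
\delta_\alpha F(\x)=\frac{F(\x)-F(\sigma_\alpha\x)}{\ip\alpha\x}=\int_0^1(\partial_\alpha F)(\x-\tau\ip\alpha\x\alpha)\,d\tau.
\end{equation}
The $T_\xi$ commute, are skew-symmetric with respect to $dw$, and satisfy $(T_{\sigma\xi}F)\circ\sigma=T_\xi(F\circ\sigma)$; see \cite{Dunkl,dJ}. Moreover,
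\begin{gather}
T_\xi(aF)=aT_\xi F+(\partial_\xi a)F+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip\alpha\xi(\delta_\alpha a)\,(F\circ\sigma_\alpha),\label{eq:Leibniz}\\
\Delta F(\x)=\Delta_{\rm eucl}F(\x)+\sum_{\alpha\in R}k(\alpha)\Big(\frac{\partial_\alpha F(\x)}{\ip\alpha\x}-\frac{F(\x)-F(\sigma_\alpha\x)}{\ip\alpha\x^2}\Big).\label{eq:Laplace}
\end{gather}
The Dunkl transform $\mathcal F$ is an automorphism of $\mathcal S(\RN)$ and is unitary on $L^2(dw)$. It turns $T_j$ into multiplication by $i\xi_j$, and its inverse has the kernel $c_k^{-1}E(i\x,\xi)$, where $E$ is the Dunkl kernel \cite{dJ}. By \cite{R99}, $E(\z,\y)=\int e^{\ip\z\eta}d\nu_\y(\eta)$ for a probability measure $\nu_\y$ on the convex hull of $\mathcal O(\y)$. (We extend $\ip\cdot\cdot$ bilinearly to $\mathbb C^N$.) In particular,
\begin{equation}\label{eq:E}
|E(i\z,\xi)|\le e^{\|\operatorname{Im}\z\|\,\|\xi\|},\qquad\z\in\mathbb C^N,\ \xi\in\RN.
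\end{equation}

\head{Dunkl heat kernel.}
By \cite{R98,R99},
\begin{equation}\label{eq:heat}
h_t(\x,\y)=c_k^{-1}(2t)^{-\mathbf N/2}\int\exp\Big(-\frac{\|\y\|^2-\|\eta\|^2+\|\x-\eta\|^2}{4t}\Big)d\nu_\y(\eta).
\end{equation}
The kernel is symmetric, and $\int h_t(\x,\y)\,dw(\y)=1$. From \cite[Section 4]{ADH} we take the bound
\begin{equation}\label{eq:heatder}
|\partial_t^j\partial_\x^\beta\partial_\y^{\beta'}h_t(\x,\y)|\le Ct^{-j-(|\beta|+|\beta'|)/2}h_{2t}(\x,\y).
\end{equation}
For $f\in\mathcal S'(\RN)$ the function $u(t,\x)=e^{t\Delta}f(\x)$ is smooth, solves $\partial_tu=\Delta u$, and tends to $f$ in $\mathcal S'(\RN)$ as $t\to0$.

\head{Cells.}
Fix a positive subsystem $R_+$, with simple roots $\Pi$ and closed chamber $\mathcal C$. Let $\x^+$ be the point of $\mathcal O(\x)$ in $\mathcal C$. The functions $\lambda_\gamma(\x)=\ip\gamma{\x^+}\ge0$, $\gamma\in\Pi$, are $G$-invariant, homogeneous, and $\sqrt2$-Lipschitz. For $I\subseteq\Pi$ put
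\[
X_I=\{\x:\lambda_\gamma(\x)>0\text{ for all }\gamma\in\Pi\setminus I\}.
\]
A connected component $U$ of $X_I$ is called a \emph{cell} of type $I(U)=I$. The cells of type $\emptyset$ are the open chambers, and the only cell of type $\Pi$ is $\RN$.

Let $R_I=R\cap\operatorname{span}I$, let $G_I$ be its reflection group, and let
\[
U_I=\{\x:\ip\alpha\x>0\text{ for all }\alpha\in R_+\setminus R_I\}.
\]
The group $G_I$ permutes $R_+\setminus R_I$, and the stabilizer of a point of $\mathcal C$ is generated by the simple reflections fixing it \cite[Chapter 1]{Hum}. Hence $U_I=G_I(\mathcal C\cap X_I)$, and the cells of type $I$ are the disjoint sets $U=\sigma U_I$, $\sigma\in G/G_I$. We put $R_U=\sigma R_I$ and $G_U=\sigma G_I\sigma^{-1}$. This description gives the following facts.
\begin{enumerate}[(C1)]
\item $U$ is an open convex cone with stabilizer $G_U$, and $R_U=\{\alpha\in R:\alpha^\perp\cap U\ne\emptyset\}$.
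\item If $V\subseteq U$ are cells, then $I(V)\subseteq I(U)$, $R_V\subseteq R_U$, and $U\cap X_{I(V)}=G_UV$ is the disjoint union of the cells $\sigma V$, $\sigma\in G_U/G_V$.
\item Each point $\x_0$ lies in a smallest cell $V$, and $R_V=\{\alpha\in R:\ip\alpha{\x_0}=0\}$.
\item For $\x\in U$, with constants depending only on $R$,
\[
\min_{\alpha\in R\setminus R_U}|\ip\alpha\x|\sim\min_{\gamma\in\Pi\setminus I(U)}\lambda_\gamma(\x),\qquad\diam(G_U\x)\le C\sum_{\gamma\in I(U)}\lambda_\gamma(\x).
\]
\end{enumerate}

\section{Local conservation laws for the Dunkl heat equation}\label{sec:laws}

Put $L=\partial_t-\Delta$. The symbol $\iint$ denotes integration over $(0,\infty)\times\RN$ against $dt\,dw$. Fix nonnegative $\eta_0\in C_c^\infty((1/4,4))$ and $\eta_1\in C_c^\infty((-1,1)^N)$ with $\sum_{l\in\mathbb Z}\eta_0(4^lt)=1$ for $t>0$ and $\sum_{n\in\mathbb Z^N}\eta_1(\x-n)=1$. Given $0<\varepsilon<(300\sqrt N)^{-1}$, let $W$ run over the pairs $(r_W,\y_W)$ with $r_W\in2^{\mathbb Z}$ and $\y_W\in\varepsilon r_W\mathbb Z^N$. Set
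\[
\eta_W(t,\x)=\eta_0\Big(\frac t{r_W^2}\Big)\eta_1\Big(\frac{\x-\y_W}{\varepsilon r_W}\Big),\qquad W^*=\Big(\frac{r_W^2}4,4r_W^2\Big)\times B\Big(\y_W,\frac{r_W}{300}\Big).
\]
Then $\sum_W\eta_W=1$ and $\supp\eta_W\subset W^*$. This section is devoted to the following result.

\begin{theorem}\label{thm:laws}
Let $\varepsilon$ be small enough, depending on $N$ and $R$, and let $s\ge0$. There are functions $K_W^\pi\in C_c^\infty(W^*)$, depending linearly on $\pi\in\mathcal P_s$, such that
\begin{enumerate}[\rm(a)]
\item $|K_W^\pi|\le Cr_W^{-2}\sup_{B(\y_W,r_W)}|\pi|$;
\item $\iint uK^\pi_W=0$ for every smooth solution of $Lu=0$ on $(0,\infty)\times\RN$;
\item $\sum_WK_W^\pi=0$ on $(0,\infty)\times\RN$;
\item $\lim_{\rho\to0}\sum_{r_W\ge\rho}\iint\Phi K_W^1=\int\Phi(0,\cdot)\,dw$ for every $\Phi\in C_c^\infty([0,\infty)\times\RN)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The functions $(\partial_t+\Delta)(\eta_We^{-t\Delta}\pi)$ satisfy (b), (c), and (d), but they do not vanish on the mirror images of $W^*$. The whole difficulty lies in the support condition.
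\end{remark}

\head{Operators attached to a cell.}
Let $T^U_\xi$ and $\Delta_U$ be the Dunkl operators and the Dunkl Laplacian of $(R_U,k)$, and put $L_U=\partial_t-\Delta_U$. Let $\cA_U$ be the algebra generated by $G_U$, the $T_\xi^U$, and the multiplications by $\ip\alpha\x^{-1}$, $\alpha\in R\setminus R_U$. It acts on smooth functions on any $G_U$-invariant open subset of $U$. Denote by $\cA_U^n$ the span of the products of generators with at most $n$ factors $T^U_\xi$, and put
\[
\cD_U=\cA_U[\partial_t],\qquad\cD_U^n=\sum_{j=0}^n\cA_U^{n-j}L_U^j.
\]
Note that $L_U$ is counted here with weight one.

For $\beta\in R_U$ and $\alpha\notin R_U$ we have
\[
\delta_\beta\frac1{\ip\alpha\x}=-\frac{\ip\alpha\beta}{\ip\alpha\x\ip{\sigma_\beta\alpha}\x}.
\]
So \eqref{eq:Leibniz} gives $[T^U_\xi,\ip\alpha\x^{-1}]\in\cA^0_U$. Since $\Delta_U$ commutes with $G_U$ and with $T^U_\xi$, it follows that $[L_U,\cA_U^n]\subseteq\cA_U^{n+1}$. Hence $\cD^n_U\cD^{n'}_U\subseteq\cD^{n+n'}_U$.

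Homogeneity always refers to the dilations $(t,\x)\mapsto(r^2t,r\x)$. Thus $T_\xi^U$ and $\ip\alpha\x^{-1}$ have degree $-1$, and $L_U$ has degree $-2$. Each $\cA^n_U$ contains the homogeneous components of its elements. On the regular set, all our operators are sums of differential operators with rational coefficients composed with elements of $G$. Identities between them therefore remain valid for holomorphic functions.

Let $V\subseteq U$ be cells, and choose representatives $\sigma_1=\mathrm{id},\sigma_2,\dots$ of $G_U/G_V$. By (C2), a function $F$ on $G_UV$ is the same thing as the vector $(F\circ\sigma_l)_l$ of functions on $V$. (This is an elementary form of the parabolic restriction of \cite{BE}.) Elements of $\cA^0_U$ then become matrices over $\cA^0_V$. Furthermore,
\[
(T^U_{\sigma_l\xi}F)\circ\sigma_l=T^V_\xi(F\circ\sigma_l)+\sum_{\alpha\in R_U\setminus R_V}\frac{k(\alpha)}2\ip\alpha\xi\,\frac{F\circ\sigma_l-F\circ\sigma_l\sigma_\alpha}{\ip\alpha\x}.
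\]
So $T^U_\xi$ and $L_U-L_V\mathrm{Id}$ become matrices over $\cA^1_V$. Consequently,
\begin{equation}\label{eq:matrix}
\text{elements of $\cD^n_U$ act as matrices over $\cD^n_V$.}
\end{equation}
We write $E_V=(1,0,\dots,0)$ for the restriction to $V$.

A star denotes the formal transpose with respect to $dt\,dw$. The factor of $w$ which comes from $R\setminus R_U$ is smooth and $G_U$-invariant on $U$. Therefore
\[
(T_\xi^U)^*=-T_\xi^U-\sum_{\alpha\in R\setminus R_U}k(\alpha)\frac{\ip\alpha\xi}{\ip\alpha\x},
\]
and so
\begin{equation}\label{eq:transpose}
(\cA^n_U)^*=\cA^n_U,\qquad L_U^*+(\partial_t+\Delta_U)\in\cA^1_U.
\end{equation}

\head{Elimination of distant reflections.}
The next lemma is a version of the Artin--Rees argument familiar from rings of differential operators; cf.\ \cite{Bj}.

\begin{lemma}\label{lem:Noether}
Let $Y_0,Y_1,\dots$ be row vectors of a fixed length, where $Y_n$ has entries in $\cA_V^n$. Then for some $m\ge1$ we have $Y_m=\sum_{n<m}Q_nY_n$ with $Q_n\in\cA_V^{m-n}$.
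\end{lemma}

\begin{proof}
We drop the index $V$ and put $\cA^{-1}=0$. In $\operatorname{gr}\cA=\bigoplus_j\cA^j/\cA^{j-1}$ the classes of the $\ip\alpha\x^{-1}$ and of the $T_j$ commute. They generate a Noetherian commutative ring $Z$, and the classes of the elements of $G_V$ generate $\operatorname{gr}\cA$ as a left $Z$-module. Hence, if $h$ is an indeterminate, the rows over $(\operatorname{gr}\cA)[h]$ form a Noetherian $Z[h]$-module.

Put $\mathcal N_n=\sum_{i\le n}\cA^{n-i}Y_i$. To each $Y\in\mathcal N_n$ with entries in $\cA^j$, $j\le n$, attach the element $[Y]_jh^{n-j}$, where $[Y]_j$ is the class modulo $\cA^{j-1}$. The submodule generated by all these elements is generated by finitely many of them, say by $[Y^{(i)}]_{j_i}h^{n_i-j_i}$. Take $m$ larger than all the $n_i$.

Let $Y\in\mathcal N_m$ have entries in $\cA^j$, $j\le m$. Expand $[Y]_jh^{m-j}$ in the generators and compare degrees. We obtain $[Y]_j=\sum_i[Q^{(i)}Y^{(i)}]_j$, where $Q^{(i)}\in\cA^{j-j_i}$ and only indices with $0\le j-j_i\le m-n_i$ occur. Thus $Y-\sum_iQ^{(i)}Y^{(i)}$ lies in $\mathcal N_m$ and has entries in $\cA^{j-1}$. Starting from $Y_m$ and descending in $j$, we arrive at
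\[
Y_m\in\sum_i\cA^{m-n_i}\mathcal N_{n_i}\subseteq\sum_{n<m}\cA^{m-n}Y_n.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:P}
To every cell $U$ one can attach an integer $m_U\ge1$ and an operator $P_U\in\cD_U^{m_U}$, monic of degree $m_U$ in $\partial_t$ and homogeneous, so that $P_{\RN}=L$ and
\begin{equation}\label{eq:factor}
P_VE_V=A_{V,U}P_U\qquad\text{whenever }V\subseteq U.
\end{equation}
Here $A_{V,U}$ is a homogeneous row over $\cD_V$, whose leading term in $\partial_t$ is $\partial_t^{m_V-m_U}E_V$. Moreover,
\begin{equation}\label{eq:trans}
A_{V',U}=A_{V',V}A_{V,U}\qquad\text{whenever }V'\subseteq V\subseteq U.
\end{equation}
\end{proposition}

\begin{proof}
We use descending induction on $|I(V)|$. Let $U\supsetneq V$. By \eqref{eq:matrix}, $P_U$ is a matrix over $\cD_V^{m_U}$ with leading term $L_V^{m_U}\mathrm{Id}$. In a row over $\cD^n_V$, a leading term $YL_V^j$ with $j\ge m_U$ can be removed by subtracting $YL_V^{j-m_U}P_U$, which is again a row over $\cD^n_V$. Division with remainder therefore gives
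\[
L_V^nE_V=A_{n,U}P_U+\sum_{j<m_U}Y_{n,j,U}L_V^j,
\]
where $Y_{n,j,U}$ is a row over $\cA^n_V$, homogeneous of degree $-2(n-j)$.

Concatenate these rows, over all $j$ and all $U\supsetneq V$, into one row $Y_n$, and apply Lemma~\ref{lem:Noether}. The relation $Y_m=\sum_nQ_nY_n$ survives when each $Q_n$ is replaced by its component of degree $-2(m-n)$. Then $P_V=L_V^m-\sum_{n<m}Q_nL_V^n$ satisfies \eqref{eq:factor}, because the remainders cancel. Comparing leading terms in \eqref{eq:factor} gives the leading term of $A_{V,U}$.

Finally, both sides of \eqref{eq:trans} give $P_{V'}E_{V'}$ when composed on the right with $P_U$. A monic polynomial in the central variable $\partial_t$ can be cancelled, so \eqref{eq:trans} follows.
\end{proof}

As an illustration, let $N=1$ and $D=\partial_t-\partial_x^2-2kx^{-1}\partial_x+kx^{-2}$. The equation $Lu=0$ reads $Du(t,x)=kx^{-2}u(t,-x)$. On a half-line $V$ one can take $P_V=x^{-2}Dx^2D-k^2x^{-4}$.

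\head{The transposed equations.}
For an open set $Y\subseteq\RN$, let $\mathcal H(Y)$ be the class of smooth functions $v(t,\z)$ on $[0,\infty)\times(Y+i\RN)$ which are holomorphic in $\z$ and have the following property: for some $n$, every derivative of $v$ is $O((1+\|\operatorname{Im}\z\|)^n)$, locally uniformly in $(t,\operatorname{Re}\z)$. By (C1) and \eqref{eq:delta}, the algebra $\cD_U$ preserves $\mathcal H(U)$.

Put $U(\kappa)=\{\x\in U:|\ip\alpha\x|\ge\kappa\text{ for }\alpha\in R\setminus R_U\}$. We call a family $F^\pi$, $\pi\in\mathcal P_s$, of smooth functions on $(0,\infty)\times U$ \emph{tame on $U$} if, for all $j$, $\beta$, and $0<\kappa\le1$,
\[
|\partial_t^j\partial_\x^\beta F^\pi(t,\x)|\le C_{j,\beta,\kappa}\sup_{G_UB(\x,1)}|\pi|\qquad\text{for }\tfrac14\le t\le4,\ \x\in U(\kappa).
\]
The algebra $\cD_U$ preserves tameness. Only $\delta_\alpha$, $\alpha\in R_U$, needs a comment. If $|\ip\alpha\x|\ge1$, use the quotient in \eqref{eq:delta}. Otherwise use the integral, noting that $U(\kappa)$ is convex and $G_U$-invariant, and that the suprema of $|\pi|$ over nearby unit balls are comparable.

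\begin{proposition}\label{prop:v}
For every cell $U$ and every $\pi\in\mathcal P_s$ there is a unique $v=v_U^\pi\in\mathcal H(U)$ such that, with $m=m_U$,
\begin{equation}\label{eq:Cauchy}
P_U^*v=0,\qquad\partial_t^jv(0,\cdot)=0\quad(j<m-1),\qquad\partial_t^{m-1}v(0,\cdot)=(-1)^m\pi.
\end{equation}
The family $v_U^\pi$ is linear in $\pi$ and tame on $U$, and
\begin{equation}\label{eq:scale}
v_U^\pi(r^2t,r\x)=r^{2m_U-2}v_U^{\pi(r\,\cdot)}(t,\x).
\end{equation}
For every $J\subseteq I(U)$,
\begin{equation}\label{eq:compatible}
v_U^\pi=\sum_{V\subseteq U,\ I(V)=J}A_{V,U}^*v_V^\pi\qquad\text{on }[0,\infty)\times(U\cap X_J).
\end{equation}
\end{proposition}

\begin{proof}
Problem \eqref{eq:Cauchy} is backward parabolic. We use the classical observation that such a problem becomes forward parabolic in the imaginary directions.

\smallskip\noindent\emph{Step 1: a system on an imaginary slice.}
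Let $\x_0\in U$, and let $V\subseteq U$ be the cell from (C3). Choose $0<\vartheta\le1$ with $\x_0\in V(\vartheta)$. The constants in Steps 1--3 may depend on $\vartheta$, but not otherwise on $\x_0$. By \eqref{eq:matrix} and \eqref{eq:transpose},
\[
(-1)^mP_U^*=(\partial_t+\Delta_V)^m-\sum_{j<m}M_j(\partial_t+\Delta_V)^j,
\]
where $M_j$ is a matrix over $\cA_V^{m-j}$. Take an integer $n>\mathbf N/2$, let $\omega(\y)=(1+\ip\y\y)^{s+n}$, and introduce the unknowns
\[
\mathbf v_j(t,\y)=\omega(\y)^{-1}\big((\partial_t+\Delta_V)^j(v\circ\sigma_l)\big)_l(t,\x_0+i\y),\qquad0\le j<m.
\]
The roots in $R_V$ are orthogonal to $\x_0$, and $\omega$ is invariant. So this substitution turns $T^V_\xi$ into $-i(T_\xi^V+\partial_\xi\omega/\omega)$, acting in $\y\in\RN$. The equation $P_U^*v=0$ becomes
\begin{equation}\label{eq:system}
\partial_t\mathbf v_j=\widetilde\Delta\mathbf v_j+\mathbf v_{j+1}\quad(j<m-1),\qquad\partial_t\mathbf v_{m-1}=\widetilde\Delta\mathbf v_{m-1}+\sum_{j<m}\widetilde M_j\mathbf v_j,
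\end{equation}
where $\widetilde\Delta=\sum_{j=1}^N(T_j^V+\partial_j\omega/\omega)^2$. The entries of $\widetilde M_j$ are linear combinations of products of at most $m-j$ operators $T^V_\xi$, elements of $G_V$, and the multipliers $\partial_\xi\omega/\omega$ and $\ip\alpha{\x_0+i\y}^{-1}$, $\alpha\notin R_V$. These multipliers are bounded and holomorphic in the strip $\Sigma=\{\|\operatorname{Im}\y\|<\vartheta/2\}$. The initial data vanish, except for
\[
\mathbf v_{m-1}(0,\y)=(-1)^m\omega(\y)^{-1}\big(\pi(\sigma_l(\x_0+i\y))\big)_l.
\]

\smallskip\noindent\emph{Step 2: spaces of analytic functions.}
In this step $L^2$ and $\mathcal F$ refer to the system $(R_V,k)$. Put $C_1=1+\sum_{\alpha\in R}k(\alpha)$ and $\varrho=\vartheta/(4eC_1)$. For an integer $\nu\ge0$, let $\cX_\nu$ be the Banach space of smooth functions on $\RN$ with finite norm
\[
\|F\|_{\cX_\nu}=\sum_{l\ge0}(1+l)^\nu\frac{\varrho^l}{l!}|F|_l,\qquad|F|_l=\sup_{\|\xi_1\|,\dots,\|\xi_l\|\le1}\|T^V_{\xi_1}\cdots T^V_{\xi_l}F\|_{L^2}.
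\]
The group $G_V$ acts isometrically, and $T^V_\xi:\cX_{\nu+1}\to\cX_\nu$ is bounded. By Plancherel's theorem, $e^{t\Delta_V}$ is a strongly continuous contraction semigroup on $\cX_\nu$, and $|e^{t\Delta_V}F|_{l+1}\le t^{-1/2}|F|_l$. Hence
\begin{equation}\label{eq:smoothing}
\|e^{t\Delta_V}F\|_{\cX_{\nu+1}}\le C_\nu(1+t^{-1/2})\|F\|_{\cX_\nu}.
\end{equation}

Next, let $a$ be bounded and holomorphic in $\Sigma$. Let $[a]_j$ be the supremum over $\RN$ of its derivatives of order $j$ in unit directions. The maps $\y\mapsto\y-\tau\ip\alpha\y\alpha$ in \eqref{eq:delta} are linear contractions, so $[\delta_\alpha a]_j\le\sqrt2[a]_{j+1}$. Induction on $l$, based on \eqref{eq:Leibniz}, gives
\[
|aF|_l\le\sum_{j=0}^l\binom ljC_1^j[a]_j|F|_{l-j}.
\]
Cauchy's inequalities give $[a]_j\le j!(2e/\vartheta)^j\sup_\Sigma|a|$. Therefore
\begin{equation}\label{eq:mult}
\|aF\|_{\cX_\nu}\le\Big(\sum_{j\ge0}(1+j)^\nu2^{-j}\Big)\sup_\Sigma|a|\;\|F\|_{\cX_\nu}.
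\end{equation}

The function $F_0(\y)=(1+\|\y\|^2)^{-n}$ equals $\Gamma(n)^{-1}\int_0^\infty\tau^{n-1}e^{-\tau-\tau\|\y\|^2}d\tau$. Transforming the Gaussians we get $|\mathcal FF_0(\xi)|\le Ce^{-\|\xi\|/2}$, whence $|F_0|_l\le C4^ll!$. Since $\varrho<1/4$, the function $F_0$ lies in every $\cX_\nu$. By \eqref{eq:mult}, the initial data in Step 1 have $\cX_\nu$-norm at most $C_\nu\sup_{G_UB(\x_0,1)}|\pi|$.

Finally, $\big\|\|\xi\|^l\mathcal FF\big\|_{L^2}\le N^{l/2}|F|_l$, so that $\|e^{\varrho\|\xi\|/\sqrt N}\mathcal FF\|_{L^2}\le\|F\|_{\cX_0}$. By the inversion formula and \eqref{eq:E}, each $F\in\cX_0$ extends holomorphically to the strip
\begin{equation}\label{eq:strip}
\|\operatorname{Im}\y\|<c_1\vartheta,\qquad c_1=(8eC_1\sqrt N)^{-1},
\end{equation}
and is bounded there by $C\|F\|_{\cX_0}$.

\smallskip\noindent\emph{Step 3: existence and uniqueness.}
Let $\mathcal Y_\nu$ be the space of $\mathbf V=(\mathbf v_0,\dots,\mathbf v_{m-1})$ such that the entries of $\mathbf v_j$ lie in $\cX_{\nu+m-1-j}$. By Step 2, system \eqref{eq:system} has the form $\partial_t\mathbf V=\Delta_V\mathbf V+\mathbf B\mathbf V$, where $\mathbf B:\mathcal Y_{\nu+1}\to\mathcal Y_\nu$ is bounded for all $\nu$. Consider the equation
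\[
\mathbf V(t)=e^{t\Delta_V}\mathbf V(0)+\int_0^te^{(t-\tau)\Delta_V}\mathbf B\mathbf V(\tau)\,d\tau.
\]
By \eqref{eq:smoothing}, the $l$-th power of the integral operator has norm at most $C_{T,\nu}^l/\Gamma(1+l/2)$ on $C([0,T];\mathcal Y_\nu)$, $\nu\ge1$. So there is a unique solution for all $T$ and $\nu$. By the equation it is smooth in $t$ with values in every $\mathcal Y_\nu$. In view of \eqref{eq:strip}, we obtain a solution $v\in\mathcal H(G_UB(\x_0,c_1\vartheta))$ of \eqref{eq:Cauchy}, with growth exponent $2(s+n)$. Cauchy's inequalities give
\begin{equation}\label{eq:localbound}
|\partial_t^j\partial_\x^\beta v(t,\x)|\le C_{j,\beta,\vartheta}\sup_{G_UB(\x_0,1)}|\pi|\qquad\text{for }0\le t\le4,\ \|\x-\x_0\|\le c_1\vartheta/2.
\end{equation}

Now let $Y\subseteq U$ be open and $G_U$-invariant, and let $v\in\mathcal H(Y)$ solve \eqref{eq:Cauchy} with $\pi=0$. Perform Step 1 at a regular point $\x_0\in Y$, with $n$ large. Then $T^V_\xi=\partial_\xi$, and $\mathbf V$ is smooth in $t$ with values in all ordinary Sobolev spaces $H^\nu(\RN)$. The argument above works with $H^\nu(\RN)$ in place of $\cX_\nu$ and gives $\mathbf V=0$. Regular points are dense, so $v=0$.

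This uniqueness shows that the local solutions agree on overlaps, and so define $v_U^\pi\in\mathcal H(U)$. It also yields linearity and \eqref{eq:scale}. The right-hand side of \eqref{eq:compatible} belongs to $\mathcal H(U\cap X_J)$. It is annihilated by $P_U^*$, because $P_U^*A_{V,U}^*=E_V^*P_V^*$. It has the initial data \eqref{eq:Cauchy}, because the leading term of $A^*_{V,U}$ is $(-\partial_t)^{m_V-m_U}E_V^*$. Thus \eqref{eq:compatible} follows from uniqueness as well.

\smallskip\noindent\emph{Step 4: tameness.}
Choose $C_2\ge1$ such that $\dist(\x,S^\perp)\le C_2\max_{\alpha\in S}|\ip\alpha\x|$ for all $\x$ and all nonempty $S\subseteq R$. Put $c_2=c_1/(4C_2)$, and let $\x\in U(\kappa)$. Among the numbers $\vartheta=\kappa c_2^l/2$, $0\le l\le|R|$, there is one for which no $|\ip\alpha\x|$ lies in $[2c_2\vartheta,2\vartheta)$. Let $S=\{\alpha\in R:|\ip\alpha\x|<2c_2\vartheta\}\subseteq R_U$, and let $\x_0$ be the orthogonal projection of $\x$ onto $S^\perp$. Then $\|\x-\x_0\|\le c_1\vartheta/2$. For $\alpha\notin S$, the number $\ip\alpha{\x_0}$ has the sign of $\ip\alpha\x$ and modulus at least $\vartheta$. So $\x_0\in U$, and \eqref{eq:localbound} applies. For a given $\kappa$ only finitely many values of $\vartheta$ occur. Hence $v^\pi_U$ is tame.
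\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
We omit the superscript $\pi$ where possible. Take $\chi\in C^\infty(\mathbb R)$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$, and a radial $\varphi\in C_c^\infty(B(0,1/2))$ with $\int\varphi\,d\x=1$. For $\gamma\in\Pi$ and $J\subseteq\Pi$ set
\[
\zeta_\gamma(t,\x)=(\varepsilon\sqrt t)^{-N}\int\chi\Big(\frac{\lambda_\gamma(\y)}{\varepsilon\sqrt t}\Big)\varphi\Big(\frac{\x-\y}{\varepsilon\sqrt t}\Big)d\y,\qquad\zeta_J=\prod_{\gamma\in J}\zeta_\gamma.
\]
These functions are $G$-invariant and homogeneous of degree $0$. All their derivatives are bounded for $1/4\le t\le4$. We have $\zeta_\gamma=0$ where $\lambda_\gamma<\varepsilon\sqrt t$, and $\zeta_\gamma=1$ on the invariant open set $O_\gamma=\{\lambda_\gamma>4\varepsilon\sqrt t\}$.

Define functions $v_U^\circ$ on $(0,\infty)\times U$, by induction on $|I(U)|$, through the relation
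\begin{equation}\label{eq:glue}
v_U=\sum_{V\subseteq U}A^*_{V,U}\big(\zeta_{I(U)\setminus I(V)}\,v_V^\circ\big).
\end{equation}
The term with $V=U$ is $v_U^\circ$ itself. Any other term is defined over $U\cap X_{I(V)}$ and vanishes wherever $\lambda_\gamma<\varepsilon\sqrt t$ for some $\gamma\in I(U)\setminus I(V)$. We extend it by zero to a smooth function over $U$. By induction and (C4), $v_U^\circ$ is tame on $U$ and satisfies \eqref{eq:scale}.

We claim that
\begin{equation}\label{eq:vanish}
v_U^\circ=0\quad\text{on }O_\gamma\qquad\text{for every }\gamma\in I(U).
\end{equation}
Assume this for smaller cells, and put $J=I(U)\setminus\{\gamma\}$. The terms of \eqref{eq:glue} with $V\ne U$ and $\gamma\in I(V)$ vanish on $O_\gamma$. Each cell $V'\subseteq U$ with $\gamma\notin I(V')$ lies in exactly one cell $V\subseteq U$ of type $J$. By \eqref{eq:trans}, \eqref{eq:glue}, and \eqref{eq:compatible}, the terms of all such $V'$ add up on $O_\gamma$ to
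\[
\sum_{V\subseteq U,\ I(V)=J}A^*_{V,U}\sum_{V'\subseteq V}A^*_{V',V}\big(\zeta_{J\setminus I(V')}v^\circ_{V'}\big)=\sum_{V\subseteq U,\ I(V)=J}A^*_{V,U}v_V=v_U.
\]
This proves \eqref{eq:vanish}.

Let $\tilde v_U=\zeta_{\Pi\setminus I(U)}v_U^\circ$, extended by zero outside $U$. On its support,
\begin{equation}\label{eq:support}
\lambda_\gamma\le4\varepsilon\sqrt t\quad\text{for }\gamma\in I(U),\qquad\lambda_\gamma\ge\varepsilon\sqrt t\quad\text{for }\gamma\notin I(U).
\end{equation}
In particular $\eta_W\tilde v_U\in C_c^\infty((0,\infty)\times U)$. We define
\[
\psi_W=\sum_UA^*_{U,\RN}(\eta_W\tilde v_U),\qquad K_W=L^*\psi_W=\sum_UP_U^*(\eta_W\tilde v_U),
\]
where the last equality is the transpose of \eqref{eq:factor}.

The operator $P_U^*$ enlarges supports only by the action of $G_U$. By \eqref{eq:support} and (C4), this action moves the points of $\supp\tilde v_U$ by at most $C\varepsilon\sqrt t$, where $C$ depends only on $R$. Hence $\supp K_W\subset W^*$ if $\varepsilon$ is small.

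For $r_W=1$, tameness, \eqref{eq:support}, and (C4) give (a), and also $|\psi^1_W|\le C$. Both bounds extend to $r_W=r$ by homogeneity. Indeed, with $W_1=(1,\y_W/r)$,
\[
\psi^\pi_W(r^2t,r\x)=\psi_{W_1}^{\pi(r\,\cdot)}(t,\x),\qquad K^\pi_W(r^2t,r\x)=r^{-2}K_{W_1}^{\pi(r\,\cdot)}(t,\x).
\]
Since $\psi_W\in C_c^\infty(\mathcal O(W^*))$, we have $\iint uK_W=\iint(Lu)\psi_W$, which is (b). Relation \eqref{eq:glue} for $U=\RN$ gives $\sum_W\psi_W=v_{\RN}$. As $L^*v_{\RN}=0$, we get (c).

Finally, $v^1_{\RN}=-1$. So $\sum_{r_W\ge\rho}\psi^1_W$ is bounded uniformly in $\rho$ and equals $-1$ for $t\ge4\rho^2$. By dominated convergence,
\[
\sum_{r_W\ge\rho}\iint\Phi K_W^1=\iint L\Phi\sum_{r_W\ge\rho}\psi_W^1\longrightarrow-\iint L\Phi=\int\Phi(0,\cdot)\,dw.\qedhere
\]
\end{proof}

\section{Atomic decompositions -- proof of Theorem \ref{thm:main}}\label{sec:atoms}

Let $f$ satisfy \eqref{eq:hyp}, and let $u(t,\x)=e^{t\Delta}f(\x)$. Fix $\varepsilon$ and $K_W^\pi$ as in Theorem~\ref{thm:laws}. Below, $\rho$ and $\rho'$ are powers of $2$.

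\head{Elementary pieces.}
Put $B_W=B(\y_W,r_W/100)$, and write $W\sim W'$ if $W^*\cap W'^*\ne\emptyset$. In that case
\begin{equation}\label{eq:neighbours}
\tfrac12\le r_{W'}/r_W\le2,\qquad\|\y_W-\y_{W'}\|<r_W/100.
\end{equation}
Each $W$ has boundedly many neighbours. The balls $B_W$ of a given radius have bounded overlap.

For $W\sim W'$, let $g_{W,W'}$ be the unique function in $\chi_{B_W}\mathcal P_s$ such that
\[
\int g_{W,W'}\,\pi\,dw=\iint u\,\eta_{W'}K_W^\pi\qquad\text{for all }\pi\in\mathcal P_s.
\]
The modulus of a polynomial $\pi\in\mathcal P_s$ is at least $\frac12\sup_B|\pi|$ on a sub-ball of $B$ of proportional radius. So $\sup_B|\pi|^2\le Cw(B)^{-1}\int_B|\pi|^2dw$ by doubling. Taking $\pi=\overline{g_{W,W'}}$ on $B_W$ and using Theorem~\ref{thm:laws}(a), we get
\begin{equation}\label{eq:g}
\|g_{W,W'}\|_\infty\le C\sup_{W^*\cap W'^*}|u|.
\end{equation}
Define
\[
f_W=\sum_{W'\sim W}(g_{W,W'}-g_{W',W}).
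\]
This function vanishes outside $3B_W$ and is bounded by $C\sup_{W^*}|u|$. By Theorem~\ref{thm:laws}(b) and (c),
\begin{equation}\label{eq:moments}
\int f_W\pi\,dw=\iint uK^\pi_W-\iint u\,\eta_W\sum_{W'}K_{W'}^\pi=0\qquad\text{for }\pi\in\mathcal P_s.
\end{equation}
If a function $\theta$ of $W$ vanishes except for finitely many values of $r_W$, then
\begin{equation}\label{eq:parts}
\sum_W\theta(W)f_W=\sum_{W\sim W'}\big(\theta(W)-\theta(W')\big)g_{W,W'}.
\end{equation}
Both sums are locally finite, and the second runs over ordered pairs.

\head{A reproducing formula.}
Let $\theta_\rho(W)=1$ if $r_W\ge\rho$, and $\theta_\rho(W)=0$ otherwise. Denote by $S_\rho$ the right-hand side of \eqref{eq:parts} for $\theta=\theta_\rho$. It involves only pairs with $\{r_W,r_{W'}\}=\{\rho/2,\rho\}$.

\begin{lemma}\label{lem:repro}
For $\phi\in C_c^\infty(\RN)$ we have $\ip f\phi=\ip{S_\rho}\phi+\sum_{r_W<\rho}\ip{f_W}\phi$, and the series converges absolutely.
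\end{lemma}

\begin{proof}
By \eqref{eq:moments}, Taylor's formula, and \eqref{eq:hyp}, for $r_W<\rho$ we have
\begin{equation}\label{eq:dominate}
|\ip{f_W}\phi|\le C_\phi r_W^{s+1}w(B_W)\sup_{W^*}|u|\le C_{f,\phi,\rho}\,r_Ww(B_W)
\end{equation}
if $3B_W$ meets $\supp\phi$. The other terms vanish. This gives absolute convergence.

The bound \eqref{eq:dominate} holds uniformly when $u$ is replaced by $u(\cdot+\tau,\cdot)$, $0<\tau<1$. By dominated convergence, it suffices to prove the identity for these shifted solutions. So we may assume that $u$ is smooth on $[0,\infty)\times\RN$ and $f=u(0,\cdot)$. By \eqref{eq:parts}, $S_{\rho'}-S_\rho=\sum_{\rho'\le r_W<\rho}f_W$. It thus remains to show that $\ip{S_\rho}\phi\to\ip f\phi$ as $\rho\to0$.

Take $\Phi\in C_c^\infty([0,\infty)\times\RN)$ equal to $u\phi$ for small $t$. For a pair occurring in $S_\rho$, both $\ip{g_{W,W'}}\phi$ and $\iint\Phi\eta_{W'}K_W^1$ differ from $\phi(\y_W)\iint u\eta_{W'}K^1_W$ by $O(\rho\,w(B_W))$. Both vanish unless $B_W$ meets $\supp\phi$. Hence
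\[
\ip{S_\rho}\phi=\sum_{W\sim W'}\big(\theta_\rho(W)-\theta_\rho(W')\big)\iint\Phi\,\eta_{W'}K^1_W+O(\rho)=\sum_{r_W\ge\rho}\iint\Phi K_W^1+O(\rho),
\]
where we used Theorem~\ref{thm:laws}(c). Part (d) of that theorem completes the proof.
\end{proof}

\head{Construction of the atoms.}
For $j\in\mathbb Z$ the set $\Omega_j=\{\MH f>2^j\}$ is open, and $\Omega_j\ne\RN$ by \eqref{eq:hyp}. Put
\[
d_j(\x)=\dist(\x,\RN\setminus\Omega_j),\qquad\cT_j=\{W:d_j(\y_W)>r_W/4\}.
\]
Clearly $\cT_{j+1}\subseteq\cT_j$.

\begin{lemma}\label{lem:tents}
{\rm(i)} If $W\sim W'$ and at least one of them is not in $\cT_j$, then $\|g_{W,W'}\|_\infty\le C2^j$.

{\rm(ii)} For each $\x$ there are at most $C$ pairs $W\sim W'$ such that $\x\in B_W$ and exactly one of $W,W'$ is in $\cT_j$.
\end{lemma}

\begin{proof}
If $W\notin\cT_j$, there is $\x\notin\Omega_j$ with $\|\x-\y_W\|\le r_W/4$. Every $(t,\y)\in W^*$ satisfies $\|\x-\y\|<r_W/2<\sqrt t$. So $|u|\le2^j$ on $W^*$. The same applies to $W'$, and (i) follows from \eqref{eq:g}.

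In (ii), both $\y_W$ and $\y_{W'}$ are within $r_W/50$ of $\x$. By \eqref{eq:neighbours},
\[
r_W/8-r_W/50<d_j(\x)<r_W/2+r_W/50.
\]
This leaves boundedly many values of $r_W$, and hence boundedly many pairs.
\end{proof}

Take a Whitney decomposition of $\Omega_j$ in the following form. There are points $\x_{j,i}\in\Omega_j$, with $r_{j,i}=d_j(\x_{j,i})$, such that the balls $B_{j,i}=B(\x_{j,i},r_{j,i}/2)$ satisfy $\sum_i\chi_{B_{j,i}}\le C\chi_{\Omega_j}$. There are also smooth $\varphi_{j,i}\ge0$, supported in $B(\x_{j,i},r_{j,i}/10)$, with $\sum_i\varphi_{j,i}=\chi_{\Omega_j}$ and $\|\nabla\varphi_{j,i}\|\le C/r_{j,i}$. Define
\begin{equation}\label{eq:b}
b_{j,i}=\sum_{W\in\cT_j\setminus\cT_{j+1}}\varphi_{j,i}(\y_W)f_W.
\end{equation}
In a nonzero term, $r_W<4d_j(\y_W)\le4.4\,r_{j,i}$, and so $3B_W\subset B(\x_{j,i},r_{j,i}/4)$. By Lemma~\ref{lem:repro} the series converges in the sense of distributions.

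\begin{proposition}\label{prop:b}
The distribution $b_{j,i}$ is a function with $\|b_{j,i}\|_\infty\le C2^j$. It is supported in $B_{j,i}$, and $\int b_{j,i}\pi\,dw=0$ for $\pi\in\mathcal P_s$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:parts} to the part of \eqref{eq:b} with $r_W\ge\rho$, and fix $\x$. In every nonzero term on the right, one of $W,W'$ lies outside $\cT_{j+1}$. So $|g_{W,W'}|\le C2^j\chi_{B_W}$ by Lemma~\ref{lem:tents}(i). Moreover $r_W\le9r_{j,i}$.

By Lemma~\ref{lem:tents}(ii), only boundedly many pairs with $\x\in B_W$ are separated by one of the sets $\cT_j$, $\cT_{j+1}$, $\{r_W\ge\rho\}$. For the remaining pairs,
\[
|\theta(W)-\theta(W')|\le|\varphi_{j,i}(\y_W)-\varphi_{j,i}(\y_{W'})|\le Cr_W/r_{j,i},
\]
and these numbers have a bounded sum over the pairs with $\x\in B_W$ and $r_W\le9r_{j,i}$.

Thus the partial sums of \eqref{eq:b} are bounded by $C2^j$, uniformly in $\rho$. They vanish outside $B(\x_{j,i},r_{j,i}/4)$ and are orthogonal to $\mathcal P_s$. All three properties pass to the limit.
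\end{proof}

\head{End of the proof.}
The functions in Theorem~\ref{thm:main} are the $b_{j,i}$, with the balls $B_{j,i}$, together with the $f_W$ for $W\in\cT_\infty=\bigcap_j\cT_j$, with the balls $4B_W$. On the latter balls $\MH f=\infty$, so they do not affect \eqref{eq:main}. By Proposition~\ref{prop:b},
\[
\sum_{j,i}\|b_{j,i}\|_\infty^p\chi_{B_{j,i}}\le C\sum_j2^{jp}\chi_{\Omega_j}\le C(\MH f)^p.
\]

It remains to identify the sum. Fix $\phi\in C_c^\infty(\RN)$ and $J\in\mathbb Z$. If $W\in\cT_J$, then $d_J>r_W/5$ on $3B_W$. Since $d_J$ is bounded on $\supp\phi$, we can choose $\rho$ so large that $r_W<\rho/2$ whenever $W\in\cT_J$ and $3B_W$ meets $\supp\phi$. By Lemma~\ref{lem:repro}, the series
\[
\Sigma_J=\sum_{j\ge J}\sum_i\ip{b_{j,i}}\phi+\sum_{W\in\cT_\infty}\ip{f_W}\phi=\sum_{W\in\cT_J}\ip{f_W}\phi
\]
converge absolutely, and
\[
\ip f\phi-\Sigma_J=\ip{S_\rho}\phi+\lim_{\rho'\to0}\Big\langle\sum_{W\notin\cT_J,\ \rho'\le r_W<\rho}f_W,\ \phi\Big\rangle.
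\]
On $\supp\phi$ we have $|S_\rho|\le C2^J$, by Lemma~\ref{lem:tents}(i) and the choice of $\rho$. The last sum is bounded by $C2^J$, by \eqref{eq:parts} and Lemma~\ref{lem:tents}. So $|\ip f\phi-\Sigma_J|\le C2^J\|\phi\|_{L^1(dw)}$. Proposition~\ref{prop:b} gives the same bound for $\sum_{j<J}\sum_i|\ip{b_{j,i}}\phi|$. Letting $J\to-\infty$ finishes the proof of Theorem~\ref{thm:main}.\qed

\section{Weighted Hardy spaces -- proof of Theorem \ref{thm:weights}}\label{sec:weights}

\head{Inclusion $H^p_\Delta(\mu)\subseteq H^p_{(q,s)}(\mu)$.}
Let $\mu$ be doubling. Then $\mu(\RN)=\infty$, and for some $D$,
\[
\mu(B(\x,r))\ge c\min(r,1)^D(1+\|\x\|)^{-D}.
\]
Fix an integer $s'\ge\max(s,D/p)$, and let $f\in H^p_\Delta(\mu)$. Since
\[
|e^{t^2\Delta}f(\x)|^p\mu(B(\x,t))\le\|\MH f\|^p_{L^p(\mu)}<\infty,
\]
condition \eqref{eq:hyp} holds with $s'$. Theorem~\ref{thm:main} gives $f=\sum_j\lambda_ja_j$ on $C_c^\infty(\RN)$, with $(p,\infty,s')_\mu$-atoms $a_j$ and
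\[
\sum_j|\lambda_j|^p=\sum_j\|b_j\|_\infty^p\mu(B_j)\le C\|\MH f\|^p_{L^p(\mu)}.
\]
Such an atom, on a ball of radius $r$, satisfies $|a(\x)|\le C\min(r,1)^{-D/p}(1+\|\x\|)^{D/p}$. Using Taylor's formula when $r<1$, we see that $|\ip a\phi|$ is bounded by a fixed Schwartz seminorm of $\phi$. So the series converges in $\mathcal S'(\RN)$. Each $a_j$ is also a $(p,q,s)_\mu$-atom, and the inclusion follows.

\head{A weighted bound for the heat kernel.}
The following lemma explains the exponent in (II).

\begin{lemma}\label{lem:m}
Let $t>0$, and let $\m$ be a positive measurable function such that
\begin{equation}\label{eq:m}
\m(\x')\le C_0\m(\x)\ \text{ if }\|\x-\x'\|\le t,\qquad\m(\sigma_\alpha\x)\le C_0\Big(1+\frac{|\ip\alpha\x|}t\Big)^2\m(\x)\ \text{ if }k(\alpha)>0.
\end{equation}
Then $e^{\tau\Delta}\m\le C\m$ for $0<\tau\le4t^2$. Moreover, for all $n\ge0$, all $\beta$, and $\|\x-\x'\|<t$,
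\begin{equation}\label{eq:kernel}
t^{|\beta|}|\partial_\y^\beta h_{t^2}(\x',\y)|\le C_{n,\beta}\frac{\m(\y)}{\m(\x)}\,\frac{(1+d(\x,\y)/t)^{-n}}{w(B(\y,t))}.
\end{equation}
The constants depend on $\m$ and $t$ only through $C_0$.
\end{lemma}

\begin{proof}
By scaling let $t=1$. A Euclidean mollification replaces $\m$ by a comparable function with $|\partial^\beta\m|\le C\m$ for $|\beta|\le2$. Then $|\Delta\m|\le C\m$ by \eqref{eq:Laplace}: use Taylor's formula if $|\ip\alpha\x|\le1$, and \eqref{eq:m} otherwise. The function $\m$ grows at most exponentially, so we may integrate by parts to get
\[
\partial_\tau e^{\tau\Delta}\m=e^{\tau\Delta}\Delta\m\le Ce^{\tau\Delta}\m.
\]
This proves the first assertion.

By \eqref{eq:heatder} and \eqref{eq:heat}, $|\partial^\beta_\y h_1(\x',\y)|\le Ch_2(\x',\y)\le Ch_4(\x'',\y)$ for $\x',\x''\in B(\x,1)$. The function $\tilde\m=\m\,(1+d(\cdot,\y))^{n+\mathbf N}$ satisfies \eqref{eq:m} uniformly in $\y$. Integrating in $\x''$ we obtain
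\[
|\partial^\beta_\y h_1(\x',\y)|\,\tilde\m(\x)\,w(B(\x,1))\le Ce^{4\Delta}\tilde\m(\y)\le C\m(\y).
\]
Since $w(B(\y,1))\le C(1+d(\x,\y))^{\mathbf N}w(B(\x,1))$, this gives \eqref{eq:kernel}.
\end{proof}

\head{Sufficiency of (I)--(III).}
Condition (I) implies that $\mu$ is doubling, so one inclusion is already known. If $f=\sum_j\lambda_ja_j$ in $\mathcal S'(\RN)$, then $\MH f\le\sum_j|\lambda_j|\MH a_j$. The other continuous inclusion is therefore equivalent to the estimate
\begin{equation}\label{eq:atomtest}
\int(\MH b)^p\,d\mu\le C\mu(B)
\end{equation}
for all $b$ which vanish outside a ball $B=B(\x_0,r)$, are orthogonal to $\mathcal P_s$, and satisfy $\|b\|_{L^q(dw)}\le w(B)^{1/q}$.

By doubling and (II), the function $\m_\rho(\x)=\mu(B(\x,\rho))^{1/p}$ satisfies \eqref{eq:m} for all $t\le\rho$. Fix $n$ with $np>N+\mathbf N$, and put
\[
\Gamma_\rho(\x)=\m_\rho(\x)^{-1}\big(1+d(\x,\x_0)/\rho\big)^{-n}.
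\]
For $2^lr\le t<2^{l+1}r$, $l\ge0$, we use the cancellation of $b$, Taylor's formula, and \eqref{eq:kernel} with $|\beta|=s+1$ and $\m=\m_{2^{l+1}r}$. For $t<r$ we use \eqref{eq:kernel} with $\beta=0$, $\m=\m_r$, and $2n$ in place of $n$. The result is
\begin{equation}\label{eq:Mb}
\MH b\le C\sum_{l\ge0}2^{-l(s+1)}\frac{w(B)}{w(2^lB)}\,\mu(2^lB)^{1/p}\,\Gamma_{2^lr}+C\mu(B)^{1/p}\,\Gamma_rF.
\end{equation}
Here $F=\sum_{\sigma\in G}(M_{\rm HL}b)\circ\sigma$, and $M_{\rm HL}$ is the Hardy--Littlewood operator for $dw$. Thus $\|F\|_{L^q(dw)}\le Cw(B)^{1/q}$.

Cover $\RN$ by the balls $B_i=B(\x_i,\rho)$, $\x_i\in\rho N^{-1/2}\mathbb Z^N$. By doubling,
\[
\int\Gamma_\rho^p\,d\mu\le C\sum_i\big(1+d(\x_i,\x_0)/\rho\big)^{-np}\le C.
\]
For $\rho=r$, H\"older's inequality and (III) give
\[
\frac1{\mu(B_i)}\int_{B_i}F^p\,d\mu\le C\Big(\frac{w(B)}{w(B_i)}\Big)^{p/q}\le C\Big(1+\frac{d(\x_i,\x_0)}r\Big)^{\mathbf N};
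\]
for $q=\infty$ this is immediate. Hence $\int\Gamma_r^pF^p\,d\mu\le C$ as well. Now \eqref{eq:Mb} and (I) imply \eqref{eq:atomtest}.

\head{Necessity of (I)--(III).}
Assume \eqref{eq:atomtest}. There is $r_0$ such that every ball $B$ of radius $r_0$ contains a ball $B'=B(\x_0,1)$ for which $2B'$ meets no reflecting hyperplane. Condition \eqref{eq:atomtest} is stable under dilations of $\mu$, so it suffices to consider such $B$.

Fix a real $b_0\in C_c^\infty(B(0,1))$ with $b_0(0)=1$, $\int b_0\pi\,d\x=0$ for $\pi\in\mathcal P_s$, and $\int b_0x_1^{s+1}d\x\ne0$. Put
\[
b(\x)=b_0(\x-\x_0)\,w(\x_0)/w(\x).
\]
This function and all its derivatives are bounded uniformly in $\x_0$. Estimate \eqref{eq:atomtest} gives $\int(\MH b)^pd\mu\le C\mu(B')$.

The function $\m(\x)=(1+\|\x-\x_0\|)^{-2}$ satisfies \eqref{eq:m} with $t=1$. On $\mathcal O(B')$ we have $|\ip\alpha\x|\ge1$ for all $\alpha$. So by \eqref{eq:Laplace}, $\Delta$ preserves the class of $F\in C_c^\infty(\mathcal O(B'))$ with bounds $|\partial^\beta F|\le C_\beta\m$, uniformly in $\x_0$. In particular $|\Delta^2b|\le C\m$, and Lemma~\ref{lem:m} yields
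\[
|e^{\tau\Delta}b-b-\tau\Delta b|\le C\tau^2\m\qquad\text{for }0<\tau\le1.
\]
We have $b(\x_0)=1$, $b(\sigma_\alpha\x_0)=0$, and $\Delta b(\sigma_\alpha\x_0)=2k(\alpha)\ip\alpha{\x_0}^{-2}$. Hence, for a small $\tau_0>0$ independent of $\x_0$,
\begin{equation}\label{eq:lower}
e^{\tau_0\Delta}b(\x_0)\ge\tfrac12,\qquad e^{\tau_0\Delta}b(\sigma_\alpha\x_0)\ge c\ip\alpha{\x_0}^{-2}\quad\text{if }k(\alpha)>0.
\end{equation}

\smallskip\noindent\emph{Doubling.}
By \eqref{eq:heat}, $|h_\tau|\le Ch_{2|\tau|}$ in the sector $|\arg\tau|<\pi/4$. So the functions $\tau\mapsto e^{\tau\Delta}b(\x_0)$ are holomorphic and uniformly bounded there. By \eqref{eq:lower}, Montel's theorem, and the identity theorem, their maximum moduli on $[9r_0^2,10r_0^2]$ are bounded below by some $c>0$. Thus $\MH b\ge c$ on $B(\x_0,3r_0)\supset2B$, and $\mu(2B)\le C\mu(B)$.

\smallskip\noindent\emph{Condition} (II).
By \eqref{eq:lower}, $\MH b\ge c\ip\alpha{\x_0}^{-2}$ on $B(\sigma_\alpha\x_0,\sqrt{\tau_0})$. Together with doubling, this gives $\mu(\sigma_\alpha B)\le C|\ip\alpha{\x_0}|^{2p}\mu(B)$, which implies (II).

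\smallskip\noindent\emph{Condition} (I).
Take $\phi\in C_c^\infty(B(0,2))$ equal to $x_1^{s+1}$ on $B(0,1)$, and let
\[
\mathcal M_\phi g(\x)=\sup_{\|\x-\y\|<t}\frac1{w(B(\y,t))}\Big|\int g(\z)\,\phi\Big(\frac{\z-\y}t\Big)dw(\z)\Big|.
\]
Decompose $b=\sum_jb_j$ by Theorem~\ref{thm:main}, with a large $s'$ in place of $s$. Taylor's formula gives
\[
\mathcal M_\phi b_j\le C\|b_j\|_\infty\sum_{l\ge0}2^{-l(s'+1)}\chi_{2^lB_j}.
\]
If $2^{(s'+1)p}$ exceeds the doubling constant of $\mu$, we conclude that
\[
\int(\mathcal M_\phi b)^pd\mu\le C\sum_j\|b_j\|_\infty^p\mu(B_j)\le C\int(\MH b)^pd\mu\le C\mu(B').
\]
On the other hand, put $\kappa_l=2^{-l(s+1)}w(B')/w(2^lB')$. Choosing $\y=\x_0$ and $t=2^l$, we get $\mathcal M_\phi b\ge c\kappa_l$ on $2^lB'$. Since $\kappa_{l+1}\le\kappa_l/2$, it follows that $\sum_l\kappa_l^p\chi_{2^lB'}\le C(\mathcal M_\phi b)^p$. Integration gives (I) for $B'$, and by doubling for $B$.

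\smallskip\noindent\emph{Condition} (III).
Let $q<\infty$, and let $g\in C_c(B)$ satisfy $\|g\|_{L^q(dw)}\le w(B)^{1/q}$. The orthogonal projection $\pi$ of $g$ onto $\mathcal P_s$ in $L^2(B,dw)$ satisfies $\sup_B|\pi|\le C$, by the argument used for \eqref{eq:g}. By continuity, $\MH((g-\pi)\chi_B)\ge|g-\pi|$ at every point of $B$. So \eqref{eq:atomtest} gives $\int|g|^pd\mu\le C\mu(B)$. In other words,
\[
\int|\psi|\,d\mu\le C\mu(B)\,w(B)^{-p/q}\|\psi\|_{L^{q/p}(dw)}\qquad\text{for }\psi\in C_c(B).
\]
By the duality of $L^{q/p}(dw)$ and $L^{q/(q-p)}(dw)$, this is (III). The proof of Theorem~\ref{thm:weights} is complete.\qed

\end{document}
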